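# Time-optimal swift heat transfer to a dispersive phonon bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast-forward driving can thermalize an oscillator by exchanging its state with a mode of an optical phonon bath. The existing protocols are approximate, need a time of order $1/\gamma$ when the system-bath coupling is capped at $\gamma$, and dissipate an excess heat set by the bath bandwidth. Using the same two controls, we construct protocols that thermalize the oscillator exactly in a time $(6+o(1))\ln(1/\gamma)/\kappa$, where $\kappa$ is the largest parametric growth rate that the frequency control allows. Their excess heat vanishes as $\gamma\to0$ at any fixed bandwidth. We prove that the constant 6 is optimal at bounded heat, that faster thermalization costs exponentially more heat, and that no protocol beats the constant 5. In an Otto engine, the protocols remove the bandwidth-limited gap to the Carnot efficiency.

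## Introduction

A small quantum system that couples weakly to its environment exchanges heat slowly. This limits reset operations and the power of microscopic engines. We ask how far bounded local driving can shorten the exchange, and at what cost in heat.

Villazon, Polkovnikov and Chandran [1] introduced fast-forward (FF) protocols for an oscillator attached to a chain of optical phonons. They modulate the system frequency and the system-bath coupling so that the system swaps its state with the adjacent bath oscillator. These protocols have three limitations.

- **Accuracy.** One protocol uses a rotating-wave approximation. The other becomes exact for two oscillators only as its Floquet frequency, and with it the coupling amplitude, diverges.
- **Speed.** The rotating-wave coupling pulse has area at least about $\pi$, as one sees by integrating Eq. (8) of Ref. [1]. At peak coupling $\gamma$ it therefore lasts a time $\gtrsim\pi/\gamma$.
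- **Dissipation.** The adjacent oscillator is not a normal mode. The swap produces an excess heat of order $T\gamma_{BB}^2$, where $\gamma_{BB}$ sets the bandwidth.

Other work treats parts of the problem. Fast swaps of two oscillators have been found numerically at strong coupling [2], and by inverse engineering with control of both oscillators [3]. Exact thermalization by a second, controlled oscillator is described in Ref. [4]. Finite chains are known to be controllable from one site, by recurrence arguments [5]. Shortcuts to equilibration have been derived for Markovian baths [6], and qubit reset has been optimized numerically beyond the Markov approximation [7].

In this article we remove the three limitations and prove a matching speed limit. We borrow three ideas. Squeezing amplifies a weak coupling [8]. Three quantum non-demolition (QND) interactions make a swap [9]. A short, rapidly oscillating coupling pulse can address an extended mode of a field, at a large cost in amplitude [10]. The new step in the construction is to aim such pulses at the *band edge*. There a mode that stays coherent for the whole protocol can be selected at negligible cost in time. To our knowledge, the speed limit and the resulting law relating time to heat are also new.

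## Model

We set $\hbar=k_B=1$ and take

$$H=\tfrac12P^2+\tfrac12u(t)X^2-g(t)Xx_B+H_{bath},\qquad H_{bath}=\tfrac12\,\mathbf p\cdot\mathbf p+\tfrac12\,\mathbf x\cdot\Omega^2\mathbf x. \tag{1}$$

The system S has coordinates $(X,P)$ and touches site B of a bath of $N$ oscillators. A protocol on $[0,\tau]$ is *admissible* if $u$ and $g$ are piecewise continuous and

$$0<\omega_1^2\le u(t)\le\omega_2^2,\qquad |g(t)|\le\gamma\le1 .$$

The trap is never inverted. We write $L=\ln(1/\gamma)$.

**The bath.** The spectrum of $\Omega$ lies in a fixed closed subinterval of $(\omega_1,\omega_2)$. Its largest eigenvalue $\omega_e$ is the band edge. Let $\mu$ be the spectral measure of $\Omega$ in the site vector $e_B$. We assume the edge condition

$$\mu([\omega_e-\delta,\omega_e])\ge c\,\delta^a\qquad(0<\delta\le1). \tag{2}$$

In units of its central frequency, the chain of Ref. [1] has $(\Omega^2)_{jj}=1$ and $(\Omega^2)_{j,j\pm1}=-\gamma_{BB}$. It satisfies Eq. (2) with $a=3/2$ and $c=1/(16\pi^3)$, for every $N$, B and $0\le\gamma_{BB}<1/2$ (Appendix B).

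The bath starts in its Gibbs state at temperature $T>0$, uncorrelated with S. We define $\nu(\omega)=\frac12\coth(\omega/2T)$. For an initial system frequency $\omega_i\in[\omega_1,\omega_2]$, let $\nu_S=\langle P^2+\omega_i^2X^2\rangle/2\omega_i$. The heat $Q$ is the increase of $\langle H_{bath}\rangle$.

Constants $C$ may change from line to line. They depend on the frequency intervals, $c$, $a$ and $T$, but not on $N$, $\gamma$ or the bandwidth.

**The propagator.** In the variables $y=(\Omega^{1/2}\mathbf x,\Omega^{-1/2}\mathbf p)$, the free bath evolution $R(t)$ is orthogonal. The full Heisenberg evolution of $(X,P,y)$ is a symplectic matrix

$$M=\begin{pmatrix}A&U\\V&D\end{pmatrix}, \tag{3}$$

where $A$ is the $2\times2$ system block. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm.

A protocol *thermalizes S exactly* if it sends every initial state of S to the Gibbs state at temperature $T$ and one fixed frequency $\omega_f\in[\omega_1,\omega_2]$. This requires $A=0$, since otherwise the final state would remember an initial displacement.

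## The two oscillator subsystem

We first describe the mechanism for a single bath mode $(x,p)$.

**Parametric amplification.** With the coupling off, frequency modulation can stretch S at a maximal rate $\kappa$. This rate is the unique positive root of

$$\frac12\ln\frac{\omega_2^2+\kappa^2}{\omega_1^2+\kappa^2}=\frac{\kappa}{\omega_1}\Big(\frac\pi2-\arctan\frac\kappa{\omega_1}\Big)+\frac{\kappa}{\omega_2}\Big(\frac\pi2+\arctan\frac\kappa{\omega_2}\Big). \tag{4}$$

For a narrow window, $\kappa\approx(\omega_2-\omega_1)/\pi$. Bang-bang amplification of this kind is well known [11]. Appendix A proves the form we need.

**Three gates.** Evolve for unit time under $-Xx$, then $-Pp$, then $-Xx$. These QND gates act as

$$(X,P,x,p)\to(X,P+x,x,p+X)\to(-p,P+x,-P,p+X)\to(-p,x,-P,X), \tag{5}$$

which is a swap [9].

With a coupling of size $\gamma$, each gate can be made by stretching the relevant quadrature by $1/\gamma$, pulsing the coupling, and undoing the stretch. This takes a time of about $2L/\kappa$ per gate, or $6L/\kappa$ in total.

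## The Many-Oscillator Environment

In a dispersive bath, the excitation left by the first pulse spreads out before the second arrives. Simple pulses would then address three different modes, and Eq. (5) would fail. We shape the pulses so that all three address one narrow mode at the band edge. The shape is a polynomial filter of order $\ell$.

**Theorem 1 (exact swift thermalization).** *There are constants $C,\varepsilon_0>0$ with the following property. Let $\gamma\in(0,1]$, and let $\ell\ge2$ be an integer such that*

$$\varepsilon\equiv(L+\ell\ln\ell)\Big(\frac{\ln\ell}{\ell}\Big)^2\le\varepsilon_0 .$$

*Then there is an admissible protocol, with the coupling off at both ends, that thermalizes S exactly and satisfies*

$$\tau\le\frac{6L}\kappa+C\ell\ln\ell,\qquad|\omega_f-\omega_e|\le C\varepsilon,\qquad\big|Q-\omega_e[\nu_S-\nu(\omega_e)]\big|\le C\varepsilon\,\nu_S . \tag{6}$$

The quantity $\omega_e[\nu_S-\nu(\omega_e)]$ is the heat of an ideal swap with a normal mode, and we call the remainder the excess heat. Choosing $\ell=\lceil L^{3/4}\rceil$ gives $\tau\le(6+o(1))L/\kappa$ and $\varepsilon=O(L^{-1/2}\ln^2L)$. The excess heat thus vanishes as $\gamma\to0$, whatever the bandwidth. At fixed $\gamma$, it can be made arbitrarily small by increasing $\ell$.

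The next result constrains every admissible protocol, including those that remove the initial state only approximately. It does not use Eq. (2).

**Theorem 2 (speed limit).** *Let $\mathcal U=\max(1,\|U\|)$ and $\mathcal V=\max(1,\|V\|)$. Every admissible protocol with $\|A\|\,\mathcal U\mathcal V\le1/50$ satisfies*

$$\kappa\tau\ge4L+(L-\ln\mathcal U)_++(L-\ln\mathcal V)_+-C, \tag{7}$$

*where $z_+=\max(z,0)$.*

The final energy of S bounds $\mathcal U$, and the heat bounds $\mathcal V$. This leads to the optimal duration for every sufficiently large heat budget.

**Theorem 3 (time-heat law).** *Let S start in a Gibbs state with fixed $\nu_S>1/2$. Let $\tau_{\min}(\bar Q)$ be the infimum of the durations of admissible protocols that thermalize S exactly with $Q\le\bar Q$. There are constants $C$ and $Q_0$, depending also on $\nu_S$, such that for all $\bar Q\ge Q_0$ and $L\ge2$,*

$$-C\;\le\;\kappa\,\tau_{\min}(\bar Q)-\Big[6L-\min\big(L,\tfrac12\ln\bar Q\big)\Big]\;\le\;C\sqrt L\,\ln^2L . \tag{8}$$

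At bounded heat, Theorem 1 is therefore optimal to leading order. A budget $\bar Q=\gamma^{-2\alpha}$ with $0<\alpha\le1$ shortens the time to $(6-\alpha)L/\kappa$. No budget, however large, gives a time below $5L/\kappa$ to leading order.

## Application: Heat Engine

Consider a cold and a hot bath, with band edges $\omega_C<\omega_H$ and temperatures $T_C<T_H$. As in Ref. [1], define $r=(T_C/T_H)/(\omega_C/\omega_H)$, and take $\frac12\le r<1$.

We apply Theorem 1 to each bath in turn. After each stroke, a local operation of bounded duration returns S to a reference frequency at constant occupation. The cycle closes exactly, because each stroke erases the previous state. The coupling is off between strokes, so the extracted work is exactly $Q_H-Q_C$, where $Q_H$ is drawn from the hot bath and $Q_C$ is given to the cold one.

Let $\Delta$ be the difference between the thermal occupations at the hot and cold edges. Since $\omega_H/T_H=r\,\omega_C/T_C$, $\Delta$ is of order $1-r$. Equation (6) gives $Q_{H,C}=\omega_{H,C}\Delta+O(\varepsilon)$. For $1-r\ge C\varepsilon$, the efficiency $\eta$ and the Carnot value $\eta_c$ then satisfy

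$$\eta_c-\eta=\frac{\omega_C}{\omega_H}(1-r)+O\Big(\frac{\varepsilon}{1-r}\Big). \tag{9}$$

Take $\ell=\lceil L^{3/4}\rceil$. At fixed $r$, the engine approaches the ideal Otto efficiency with power at least

$$(1-o(1))\,\frac{\kappa(\omega_H-\omega_C)\Delta}{12\ln(1/\gamma)} . \tag{10}$$

With $1-r=\sqrt\varepsilon$, it approaches the Carnot efficiency as $\gamma\to0$, while its power stays above $L^{-5/4}/C$.

For comparison, the rotating-wave FF engine of Ref. [1] has power $O(\gamma)$ at peak coupling $\gamma$. The high-speed efficiency formula derived there also gives $\eta_c-\eta\gtrsim4\gamma_{BB}\,\omega_C/\omega_H$, even at the best $r$. Equation (9) has no such floor.

These figures refer to a cycle between equilibrated baths. As in Ref. [1], continued operation requires the baths to relax or the contact to be moved.

## Methods

**Band-edge pulses.** A Chebyshev polynomial of degree $2\ell$ resolves a frequency window of width $\delta\sim(\ln\ell/\ell)^2$ at the end of a spectrum. This is the estimate behind the fast convergence of the Lanczos method at extreme eigenvalues [12]. We apply the polynomial, as a differential operator, to a bump of fixed duration.

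The resulting pulse has amplitude $\ell^{O(\ell)}$. Extra stretching of S supplies this factor in a time $O(\ell\ln\ell)$, so $|g|$ never exceeds $\gamma$. The selected mode stays coherent for a time $1/\delta$. Because the resolution is quadratic in $\ell$, we can have both $1/\delta\gg L$ and $\ell\ln\ell\ll L$ (Appendix B).

**Exactness.** The three gates reproduce Eq. (5) up to an error $O(\varepsilon)$. We then adjust four real parameters to cancel the four entries of $A$. A final local operation puts S in Gibbs form (Appendix C).

**Speed limit.** The block $D$ stays close to free evolution for a time $2L/\kappa$. If $\mathcal V$ is bounded, this extends by another $L/\kappa$. The same holds backward from the final time. Symplecticity forbids the forward and backward intervals from meeting when $A$ is small (Appendices D and E).

## Discussion and Conclusion

Bounded local control can thermalize an oscillator exactly in a time logarithmic in the inverse coupling. The leading coefficient depends on the frequency window but not on the bath dispersion. Bath memory is essential. With memoryless friction $\Gamma(t)$, Liouville's formula gives $\det A=\exp(-\int\Gamma\,dt)$ for every $u(t)$, so frequency modulation cannot speed up the contraction of phase space.

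The speed has a price. Since $\|V\|\le C\gamma\tau\sup_t\|A(t)\|$ and $A=0$ implies $\|V\|\ge1$, every exact protocol must transiently amplify S by at least $1/(C\gamma\tau)$. Our pulses also rely on fine cancellations, and we have not analyzed noise or anharmonicity.

The constants are not optimized, so the advantage we prove is asymptotic. We make no claim about the particular parameters simulated in Ref. [1]. The four correction parameters come from a fixed-point theorem and are not given in closed form. The true size of the subleading term in Eq. (8) remains open.

## Supplemental Information

### Appendix A: Control of the isolated oscillator

Let $\omega_0=(\omega_1+\omega_2)/2$, and let $\Phi(t,s)$ be the propagator of S with $g=0$.

**Lemma 1.**

(a) *Every admissible $u$ gives $\|\Phi(t,s)\|\le Ce^{\kappa|t-s|}$.*

(b) *Every $W$ in some neighborhood $\mathcal O$ of the identity in $SL(2,\mathbb R)$ can be realized in time $2\pi/\omega_0$, by a control that depends continuously on $W$.*

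(c) *Every $W\in SL(2,\mathbb R)$ can be realized in a time at most $\kappa^{-1}\ln\|W\|+C$.*

*Proof.* (a) Put $X=\rho\cos\theta$ and $P=-\rho\sin\theta$. Then $\dot\theta=\sin^2\theta+u\cos^2\theta>0$. For a trial value $\kappa\ge0$,

$$\frac{d(\ln\rho-\kappa t)}{d\theta}=\frac{(u-1)\sin\theta\cos\theta-\kappa}{\sin^2\theta+u\cos^2\theta}.$$

The $u$-derivative of the right side has the sign of $\kappa-P/X$. Its maximum $\psi(\theta)$ is therefore attained by $u=\omega_1^2$ when $P/X>\kappa$, and by $u=\omega_2^2$ otherwise.

Follow this rule for half a turn, starting from $(X,P)=(0,1)$. The duration is

$$t_*=\frac{\pi/2-\arctan(\kappa/\omega_1)}{\omega_1}+\frac{\pi/2+\arctan(\kappa/\omega_2)}{\omega_2}.$$

Energy conservation on the two arcs shows that $\rho$ is multiplied by $[(\omega_2^2+\kappa^2)/(\omega_1^2+\kappa^2)]^{1/2}$. Hence $\int_0^\pi\psi\,d\theta$ equals the left side of Eq. (4) minus the right side.

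This integral is continuous and strictly decreasing in $\kappa$. It is positive at $\kappa=0$ and negative for large $\kappa$, so Eq. (4) has a unique root. At the root, $\psi$ has a periodic primitive. Thus $\ln\rho-\kappa t$ can increase by at most a constant. Backward evolution obeys the same bound, because $\|W^{-1}\|=\|W\|$ in $SL(2,\mathbb R)$.

(b) Take $u=\omega_0^2+b_0+b_1\cos2\omega_0t+b_2\sin2\omega_0t$ for one period $2\pi/\omega_0$. At $b=0$ the propagator is the identity. Its three first derivatives in $b$ are generated by nonzero multiples of $X^2+P^2/\omega_0^2$, $X^2-P^2/\omega_0^2$ and $XP+PX$. These are independent, so the inverse function theorem applies.

(c) The group is connected, so products of elements of $\mathcal O$ cover it. Any compact set is therefore reached in bounded time. Two of the half turns in (a) give a propagator $\Phi_*$ with eigenvalues $e^{\pm2\kappa t_*}$. By the singular value decomposition, $W=W'\Phi_*^kW''$ with $k=\lfloor\ln\|W\|/2\kappa t_*\rfloor$ and $W',W''$ in a fixed compact set. ∎

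### Appendix B: The band-edge mode

For $w\in\mathbb C^N$, define the bath quadrature

$$y(w)=\mathrm{Re}\,w\cdot\Omega^{1/2}\mathbf x+\mathrm{Im}\,w\cdot\Omega^{-1/2}\mathbf p .$$

Free evolution sends $y(w)$ to $y(e^{i\Omega t}w)$. The coupled coordinate is $x_B=y(v)$ with $v=\Omega^{-1/2}e_B$. We write $\hat f(\omega)=\int f(t)e^{i\omega t}dt$ and set

$$h=\frac{\pi}{3\omega_2},\qquad b=1+\frac a2,\qquad\delta=\omega_e\Big(\frac{b\ln\ell}{\ell}\Big)^2 .$$

Taking $\varepsilon_0$ small forces $\ell$ to be large. In particular, we may assume $\delta\le\min(1,\omega_e/4)$.

**Lemma 2.** *There is a real, even $C^1$ function $f$ supported in $[-h,h]$, with $|f|,|f'|\le\ell^{C\ell}$, such that $m=\hat f(\Omega)v$ is a real unit vector and*

$$|(\Omega-\omega_e)m|\le C\delta. \tag{B1}$$

*Proof.* Let $\varphi$ be proportional to $(1-t^2/h^2)^{2\ell+2}$ on $[-h,h]$, zero elsewhere, and of unit integral. Then $\frac12\le\hat\varphi\le1$ on $[0,\omega_2]$. With $T_{2\ell}$ the Chebyshev polynomial, define

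$$q(\omega)=T_{2\ell}\Big(\frac\omega{\omega_e-2\delta}\Big),\qquad\mathcal N=|q(\Omega)\hat\varphi(\Omega)v|,\qquad f=\frac{q(i\partial_t)\varphi}{\mathcal N}.$$

Since $q$ is even, $f$ is real and even. Also $\hat f=q\hat\varphi/\mathcal N$, so $|m|=1$.

For $0\le z\le1$ we have $\cosh\sqrt z\le1+z$, and hence $T_{2\ell}(1+z)\ge\frac12e^{2\ell\sqrt z}$. Thus $q\ge\frac12\ell^{2b}$ on $[\omega_e-\delta,\omega_e]$. Equation (2) gives

$$\mathcal N^2\ge\ell^{4b}\delta^a/C\ge\ell^4/C .$$

On $[0,\omega_e-2\delta]$ we have $|q|\le1$. Splitting the spectrum at $\omega_e-2\delta$ yields

$$|(\Omega-\omega_e)m|^2\le4\delta^2+C/\mathcal N^2\le C\delta^2 .$$

Finally, the absolute values of the coefficients of $T_{2\ell}$ sum to at most $3^{2\ell}$. The binomial expansion of $\varphi$ gives $|\varphi^{(k)}|\le C\ell\,4^{\ell}[(4\ell+4)/h]^k$ for $k\le2\ell+1$. These two estimates give the amplitude bound. ∎

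**The edge condition for the chain.** The squared frequencies are $1+2\gamma_{BB}\cos\theta_k$, with $\theta_k=\pi k/(N+1)$ and $k=1,\dots,N$. Their weights are $\frac2{N+1}\sin^2k\phi$, where $\phi=\pi B/(N+1)$. By reflection we may take $\pi/(N+1)\le\phi\le\pi/2$.

The $k$th frequency lies within $\theta_k^2$ of the edge, and $k=1$ is the edge itself. So for any $\delta\le1$, the interval in Eq. (2) contains all modes with

$$k\le k_0\equiv\max\big(1,\lfloor(N+1)\sqrt\delta/\pi\rfloor\big).$$

If $k_0\phi\le\pi/2$, the bound $\sin z\ge2z/\pi$ gives $\sum_{k\le k_0}\sin^2k\phi\ge4k_0^3/[3(N+1)^2]$. Otherwise,

$$\sum_{k\le k_0}\sin^2k\phi=\frac{2k_0+1}4-\frac{\sin(2k_0+1)\phi}{4\sin\phi}\ge\frac{k_0}4 .$$

In both cases the total weight is at least $\frac12[k_0/(N+1)]^3\ge\delta^{3/2}/(16\pi^3)$.

### Appendix C: Fast-forward drive (proof of Theorem 1)

We work in the interaction picture of the bath, which leaves $A$, $U$ and $Q$ unchanged. Let $G_X(w)$ and $G_P(w)$ be the unit-time flows of $-Xy(w)$ and $-Py(w)$. Each equals the identity plus a matrix of rank at most two that is real-linear in $w$.

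**Lemma 3.** *For complex $|\zeta|\le2$, there is an admissible segment of duration at most $2L/\kappa+C\ell\ln\ell$ whose propagator is within $C\delta(1+t_c)$ of $G_X(\zeta m)$ in trace norm. Here $t_c$ is the time of the center of its coupling pulse. The timing is independent of $\zeta$, and the controls are continuous in $\zeta$. The same holds for $G_P$.*

*Proof.* Put $\zeta'=\zeta e^{-i\omega_et_c}$ and $f_\zeta=(\mathrm{Re}\,\zeta')f-(\mathrm{Im}\,\zeta')f'/\omega_e$. For the freely evolving bath,

$$\int f_\zeta(s)\,x_B(t_c+s)\,ds=y(w),\qquad w=e^{i\Omega t_c}\Big(\mathrm{Re}\,\zeta'+i\,\mathrm{Im}\,\zeta'\,\frac\Omega{\omega_e}\Big)m .$$

Equation (B1) gives $|w-\zeta m|\le C\delta(1+t_c)$.

Let $F=\ell^{C\ell}\ge1$ bound both $\sup|f_\zeta|$ and $\int|f_\zeta|$ for all $|\zeta|\le2$. Set $\Lambda=\ell F^3/\gamma$ and $Z=\mathrm{diag}(\Lambda,\Lambda^{-1})$. Let $\Phi_0(s)$ be the free evolution of S at frequency $\omega_0$. The segment has three steps.

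1. With $g=0$, apply $\Phi_0(-h)Z$.
2. For $s=t-t_c\in[-h,h]$, set $u=\omega_0^2$ and $g=f_\zeta(s)/(\Lambda\cos\omega_0s)$.
3. With $g=0$, apply $\Phi_0(-h)$, then the shear $P\to P-\chi X/\Lambda^2$, then $Z^{-1}$. The number $\chi$ is defined below.

Since $\cos\omega_0s\ge\frac12$, we have $|g|\le2F/\Lambda\le\gamma$. By Lemma 1, the duration is at most $2\kappa^{-1}\ln\Lambda+C$, as required.

In terms of the variables $(X,P)$ before step 1, the interaction during step 2 is exactly

$$H_I=-f_\zeta(s)\Big(X+\frac{\tan\omega_0s}{\omega_0\Lambda^2}\,P\Big)x_B(t_c+s). \tag{C1}$$

Keep only the term in $X$ for the moment. Then $X$ is conserved and the equations integrate directly. The result $M_X$ is $G_X(w)$ followed by the shear $P\to P+\chi X$, where

$$\chi=\iint_{s'<s}f_\zeta(s)f_\zeta(s')\;v\cdot\sin[\Omega(s-s')]v\;ds\,ds',\qquad|\chi|\le CF^2 .$$

At all intermediate times, this propagator and its inverse have norm at most $CF^2$.

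Now restore the term in $P$, and write the full propagator of Eq. (C1) as $M_X(1+Y)$. The generator of $1+Y$ has rank at most two, and its time-integrated norm is at most $CF^5/\Lambda^2\le C/\ell^2$. Hence $\|Y\|_1\le C\delta$.

The shear in step 3 lies in $\mathcal O$, so Lemma 1(b) realizes it continuously in $\zeta$. In the original variables it is $P\to P-\chi X$, which cancels the shear in $M_X$. The segment therefore produces $G_X(w)(1+Y)$. Conjugating by a quarter turn of S gives $G_P$. ∎

**Making $A$ vanish.** First apply the local rescaling $\mathrm{diag}(\omega_i^{1/2},\omega_i^{-1/2})$, after which $\frac12\langle X^2+P^2\rangle=\nu_S$. For small $\sigma\in\mathbb R^4$, use Lemmas 1(b) and 3 to implement, in this order,

$$G_X\big((1+\sigma_1+i\sigma_2)m\big),\qquad G_P\big(i(1+\sigma_4)m\big),\qquad X\to X+\sigma_3P,\qquad G_X(m).$$

The duration obeys Eq. (6). The actual propagator is continuous in $\sigma$. It differs from the ideal product by at most $C\delta(1+\tau)\le C\varepsilon$ in trace norm, uniformly in $\sigma$.

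The operators $x=y(m)$ and $p=y(im)$ are canonically conjugate. Multiplying the ideal gates as in Eq. (5) gives the system block

$$A_0(\sigma)=\begin{pmatrix}-\sigma_1-\sigma_4-\sigma_1\sigma_4&\sigma_3\\-\sigma_2&-\sigma_4\end{pmatrix}.$$

Its linear part $\mathcal L$ is an invertible map from $\mathbb R^4$ to $2\times2$ matrices. For the actual block $A(\sigma)$,

$$|\sigma-\mathcal L^{-1}A(\sigma)|\le C(|\sigma|^2+\varepsilon).$$

For small $\varepsilon_0$, the continuous map $\sigma\mapsto\sigma-\mathcal L^{-1}A(\sigma)$ thus sends the closed ball of radius $2C\varepsilon$ into itself. Brouwer's theorem gives a fixed point, and there $A=0$ exactly. At this point

$$\|M-M_0\|_1\le C\varepsilon, \tag{C2}$$

where $M_0$ performs the swap (5) on the mode $m$ and leaves the orthogonal modes unchanged.

**Final state.** Since $A=0$, the final $X$ and $P$ are linear combinations of initial bath operators. For every initial state, S therefore ends in the centered Gaussian state with covariance $U\Sigma_bU^T$, where $\Sigma_b=\nu(\Omega)\oplus\nu(\Omega)$.

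By Eqs. (B1) and (C2), this covariance is $\nu(\omega_e)\mathbb 1+O(\varepsilon)$. Write it as $\nu_fWW^T$ with $W\in SL(2,\mathbb R)$ bounded. The equation $\nu(\omega_f)=\nu_f$ has a solution $\omega_f=\omega_e+O(\varepsilon)$. With the coupling off, apply $\mathrm{diag}(\omega_f^{-1/2},\omega_f^{1/2})W^{-1}$, which takes bounded time. The result is exactly the Gibbs state at temperature $T$ and frequency $\omega_f$.

**Heat.** Let $\Sigma=\Sigma_S\oplus\Sigma_b$ be the matrix of symmetrized second moments after the initial rescaling, so that $\|\Sigma\|\le C\nu_S$. Let $\hat\Omega=0\oplus\Omega\oplus\Omega$. Then

$$Q=\tfrac12\,\mathrm{tr}\,\hat\Omega\,(M\Sigma M^T-\Sigma).$$

By Eq. (C2), replacing $M$ with $M_0$ changes $Q$ by at most $C\varepsilon\nu_S$. Writing $\langle\cdot\rangle_m$ for the expectation in the vector $m$, the value at $M_0$ is

$$\nu_S\langle\Omega\rangle_m-2\langle\Omega\,\nu(\Omega)\rangle_m+\langle\Omega\rangle_m\langle\nu(\Omega)\rangle_m .$$

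By Eq. (B1), this equals $\omega_e[\nu_S-\nu(\omega_e)]+O(\delta\nu_S)$. ∎

### Appendix D: Speed limit (proof of Theorem 2)

We return to the laboratory frame. Let $M(t,s)$ be the propagator from $s$ to $t$, in either time order, with blocks as in Eq. (3). The symbol $J$ denotes the symplectic form of the appropriate dimension.

**Short intervals.** The coupling terms in the equations of motion have norm at most $C\gamma$. Duhamel's formula and Lemma 1(a) give

$$\|U(t,s)\|\le C\gamma\Big|\int_s^te^{\kappa|t-t'|}\|D(t',s)\|\,dt'\Big|,\qquad\|D(t,s)-R(t-s)\|\le C\gamma\Big|\int_s^t\|U(t',s)\|\,dt'\Big| .$$

The maximum $\bar D$ of $\|D(t',s)\|$ over the interval therefore obeys $\bar D\le1+C\gamma^2e^{\kappa|t-s|}\bar D$. Hence there is a constant $C_1\ge1$ such that

$$\|U(t,s)\|\le C_1\gamma e^{\kappa|t-s|},\qquad\|D(t,s)-R(t-s)\|\le C_1\gamma^2e^{\kappa|t-s|}, \tag{D1}$$

whenever the last bound is at most 1.

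Put $\beta=1/50$ and $C_2=\ln(C_1/\beta)$, and define

$$\kappa t_0=2L-C_2,\qquad\kappa t_V=(L-\ln\mathcal V-C_2)_+,\qquad\kappa t_U=(L-\ln\mathcal U-C_2)_+ .$$

If $t_0<0$, Eq. (7) is trivial with $C=4C_2$. Otherwise it suffices to rule out $\tau\le t_V+2t_0+t_U$.

Suppose this inequality holds. Choose $t_m\in[0,\tau]$ with $t_m\le t_V+t_0$ and $\tau-t_m\le t_U+t_0$. Let $(V_+,D_+)$ be the bath row of $M(t_m,0)$, and let $(V_-,D_-)$ be the bath row of $M(t_m,\tau)$. Set

$$d_+=\|D_+-R(t_m)\|,\qquad d_-=\|D_--R(t_m-\tau)\|,$$

$$d=\max(d_+,d_-),\qquad z=\max\Big(\frac{\|V_+\|}{\mathcal V},\frac{\|V_-\|}{\mathcal U}\Big).$$

**Both bath blocks are nearly free.** Let $t_1=\min(t_V,t_m)$. The bath block of $M(t_m,t_1)=M(t_m,0)M(0,t_1)$ is

$$D(t_m,t_1)=V_+U(0,t_1)+D_+D(0,t_1).$$

By Eq. (D1), both $D(t_m,t_1)$ and $D(0,t_1)$ are within $\beta$ of free evolution, and $\|U(0,t_1)\|\le\beta/\mathcal V$. If $t_1=0$, the last two bounds are trivial. It follows that $d_+\le\beta+\beta z+\beta(1+d_+)$. The same argument from the final time, with $t_U$ in place of $t_V$, bounds $d_-$. Thus

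$$d\le\beta(2+z+d). \tag{D2}$$

Next, $M(t_m,0)=M(t_m,\tau)M$ gives

$$V_+=V_-A+D_-V. \tag{D3}$$

Likewise $M(t_m,\tau)=M(t_m,0)M^{-1}$, with $M^{-1}=J^{-1}M^TJ$, gives $\|V_-\|\le\|V_+\|\|A\|+\|D_+\|\|U\|$. Together with $\|A\|\,\mathcal U\mathcal V\le\beta$, these two relations imply

$$z\le\beta z+1+d. \tag{D4}$$

Equations (D2) and (D4) yield $d<0.07$ and $z<1.1$.

**Contradiction.** For a matrix with two columns, let $s_1\ge s_2$ be its singular values. The product $s_1s_2$ is the area spanned by the columns.

Symplecticity of $M(t_m,0)$ gives $V_+JV_+^T=J-D_+JD_+^T$. The norm of the left side is the area of $V_+$, so

$$s_1(V_+)s_2(V_+)\le2d+d^2<0.15. \tag{D5}$$

Symplecticity of $M$ gives $V^TJV=(1-\det A)J$. Hence $s_1(V)s_2(V)\ge1-\beta^2$ and $s_2(V)\ge(1-\beta^2)/\mathcal V$. Therefore

$$\|V_-A\|\le z\beta/\mathcal V\le0.03\,s_2(V).$$

The matrix $D_-$ is within $0.07$ of an orthogonal matrix, so $s_j(D_-V)\ge0.93\,s_j(V)$. Equation (D3) and Weyl's inequality now give $s_j(V_+)\ge0.9\,s_j(V)$ for $j=1,2$. The area of $V_+$ thus exceeds $0.8$, contradicting Eq. (D5). ∎

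### Appendix E: Time-heat law (proof of Theorem 3)

**Lower bound.** An exactly thermalizing protocol has $A=0$. The final covariance of S is bounded and is at least $\frac12UU^T$, so $\mathcal U\le C$.

For a system initially uncorrelated with a Gibbs bath, any joint unitary evolution obeys $Q\ge T(S_i-S_f)$, where $S_i$ and $S_f$ are the initial and final von Neumann entropies of the system [13]. Run the protocol on the ground state of S. Its final entropy is bounded, so the heat in this run is at least $-C$.

Replacing the ground state by the given Gibbs state adds

$$\tfrac12\big(\nu_S-\tfrac12\big)\,\mathrm{tr}\big[(\Omega\oplus\Omega)\,V\,\mathrm{diag}(\omega_i^{-1},\omega_i)\,V^T\big]\ge\|V\|^2/C$$

to the heat. Thus $Q\le\bar Q$ implies $\mathcal V^2\le C\bar Q$ for $\bar Q\ge1$. Theorem 2 gives the left inequality in Eq. (8).

**Upper bound.** Choose $\ell=\lceil K\sqrt L\ln L\rceil$, with the constant $K$ large enough that $\varepsilon\le\varepsilon_0$ for all $L\ge2$. Then $\ell\ln\ell\le C\sqrt L\ln^2L$.

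In the protocol of Appendix C, insert the local operation $\mathrm{diag}(\lambda^{-1},\lambda)$, with $1\le\lambda\le1/\gamma$, just after the initial rescaling. It merges with the first stretch into one operation of norm at most $C\Lambda/\lambda$. By Lemma 1(c), the total duration is now at most

$$\frac{6L-\ln\lambda}{\kappa}+C\sqrt L\ln^2L .$$

Appendix C applies with the new pulse times, so S is still thermalized exactly. The insertion multiplies $\nu_S$ by at most $\lambda^2$, so Eq. (6) gives $Q\le Q_0\lambda^2$ for some constant $Q_0\ge1$. Taking $\lambda=\min(1/\gamma,\sqrt{\bar Q/Q_0})$ proves the right inequality in Eq. (8). ∎
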